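\documentclass[twocolumn,english,aps,prl,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{babel}

\begin{document}

\title{Sign and size of the virtual crystal error in ${\rm Ga}_{1-x}{\rm In}_{x}{\rm N}/{\rm GaN}$ quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the error made by the Virtual Crystal Approximation on the thermally weighted optical density of states of an alloy quantum well. The leading term is found in closed form, with an explicit remainder for the binary alloy. For Gaussian alloy statistics we prove two-sided bounds that include all orders in the disorder, and we prove that a single threshold on the correlation between the electron and hole potentials decides the sign. In that model, at room temperature, disorder lowers the radiative coefficient of a polar GaInN well, raises it when the field is removed, and leaves that of a GaInAs well almost unchanged.
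\end{abstract}

\pacs{73.21.Fg, 71.23.An, 78.67.De}

\maketitle

Nitride light emitters are often designed within the Virtual Crystal Approximation (VCA), which replaces the alloy by its average. Nguyen, Regnault, Ferreira and Bastard \cite{Nguyen} diagonalized finite random samples and concluded that the VCA fails for GaInN heterostructures, although it is accurate for GaInAs. The band tails have since been simulated in detail \cite{Banon,David}, and the asymptotics of the absorption at the very edge of the spectrum is known rigorously \cite{KPS}. For the radiative coefficient $B$, however, even the sign of the VCA error is disputed. Auf der Maur et al.\ \cite{Maur} found that disorder lowers $B$, and suggested as the cause that the two carriers sample different atomic planes. Jones et al.\ \cite{Jones} found an increase. More recent computations give a decrease, in polar wells \cite{David} and in the bulk \cite{Pant,Apelian}. All these results on $B$ are numerical, and we know of no analytic criterion or error bound.

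This letter gives both for the quantum well model of Ref.~\cite{Nguyen} and for its Gaussian counterpart. The well is laterally infinite and all in-plane states are included. Our measure of the error does not change when the bands are shifted rigidly, so the failure that we establish cannot be repaired by a bowing parameter.

Electrons and holes ($a=e,h$) have in-plane masses $m_a$, band offsets $\Delta_a$ and fixed envelopes $\Psi_a(Z)$ along the growth axis. Their Coulomb interaction is neglected. The well is divided into layers $Z$ and into columns $i$ of cross section $A$, and the origin of the column lattice is averaged uniformly. Each cell independently holds In ($\eta_{iZ}=1$, probability $x$) or Ga ($\eta_{iZ}=0$). Let $w_a(Z)$ be the weight of $\Psi_a^2$ in layer $Z$. With energies counted from the VCA edges, $H_a=-\hbar^2\nabla^2/2m_a+V_a$, where in column $i$
\begin{equation}
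V_a=-\Delta_a\sum_Z w_a(Z)\,(\eta_{iZ}-x).
\end{equation}
We call this the binary alloy. Its covariance is $\langle V_a(0)V_b({\bf r})\rangle=g_{ab}C({\bf r})$, with $C\ge0$, $\int C=1$ and
\begin{equation}\label{g}
g_{ab}=x(1-x)A\,\Delta_a\Delta_b\sum_Z w_a(Z)w_b(Z).
\end{equation}
By the Gaussian alloy we mean jointly Gaussian potentials with the same $g_{ab}$ and with $C=p_{\xi^2}$. Here $p_t({\bf r})=e^{-r^2/2t}/2\pi t$, and $\xi>0$ is any correlation length. With $\beta=1/k_BT$ we put
\begin{gather*}
M=m_e+m_h,\qquad \mu_a=m_a/M,\\
t_a=\beta\hbar^2/m_a,\qquad t=t_e+t_h,\\
E_a=\frac{m_ag_{aa}}{2\pi\hbar^2},\qquad \rho=\frac{g_{eh}}{\sqrt{g_{ee}g_{hh}}},\\
\theta_a=\beta E_a,\qquad \theta_\times=\rho\sqrt{\theta_e\theta_h}.
\end{gather*}
The correlation coefficient $\rho$ is close to 1 in a flat well. It is close to 0 when a field separates the carriers.

Let $D_a$ and $D_{eh}$ be the average one-particle and optical densities of states per unit area \cite{Nguyen}, without artificial broadening. Let $K_a$ be the kernel of $e^{-\beta H_a}$. The Laplace transforms of $D_a$ and $D_{eh}$, divided by their VCA values, are
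\begin{align}
f_a&=2\pi t_a\langle K_a(0,0)\rangle,\nonumber\\
f_{eh}&=2\pi t\int d^2r\,\langle K_e(0,{\bf r})K_h({\bf r},0)\rangle .
\end{align}
For thermalized nondegenerate carriers, the densities are proportional to $f_e$ and $f_h$, and the emission rate to $f_{eh}$. At constant interband matrix element and photon prefactor,
\begin{equation}
R\equiv\frac{f_{eh}}{f_ef_h}=\frac{B}{B_{\rm VCA}}.
\end{equation}
Every rigidly shifted virtual crystal has $R=1$.

To second order in the offsets, $\ln R$ will turn out to be the difference of a gain $G$ and a loss $L$. With $q(\Omega)=\int C\,p_\Omega$ and $v=(t_es+t_hs')/t$, these are
\begin{align}
G&=\beta^2g_{eh}\int_0^1\!\!\int_0^1 q\big(tv(1-v)\big)\,ds\,ds',\label{G}\\
L&=\sum_a\beta^2g_{aa}\int_0^1 du\,(1-u)\Big[q\big(t_au(1-u)\big)\nonumber\\
&\qquad\qquad-q\big(t_au(1-u)+t_a\mu_au^2\big)\Big].\label{L}
\end{align}
The Fourier transform of $C$ lies between 0 and 1, so $0\le q\le1/2\pi\Omega$ and $0\le-q'\le1/2\pi\Omega^2$. Hence $0\le G\le G_0$ and $0\le L\le L_0$, where $G_0$ and $L_0$ are the short-range limits, obtained with $q=1/2\pi\Omega$. Writing $\chi_a=-\mu_a\ln\mu_a$, elementary integration gives
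\begin{equation}\label{closed}
G_0=\frac{2\theta_\times(\chi_e+\chi_h)}{\sqrt{\mu_e\mu_h}},\qquad
L_0=\frac{\theta_e\chi_e}{\mu_h}+\frac{\theta_h\chi_h}{\mu_e}.
\end{equation}
Thus $G_0>L_0$ exactly when $\rho$ exceeds
\begin{equation}\label{star}
\rho_*=\frac{\chi_e/\nu+\nu\chi_h}{2(\chi_e+\chi_h)},\qquad
\nu=\sqrt{\frac{m_hE_h}{m_eE_e}}.
\end{equation}
We shall prove four statements.

(A) For the binary alloy, let $\lambda=1+\max\{0,\ln(2\pi t/A)\}$ and
\[
Y=\frac{\lambda\,(\theta_e/\mu_h+\theta_h/\mu_e)}{x(1-x)},\quad
\omega=\max_{a,Z}\frac{Am_a\Delta_aw_a(Z)}{2\pi\hbar^2}.
\]
If $Y\le1$, then
\begin{equation}\label{binary}
|\ln R-(G-L)|\le Y^2/8+0.3\,\omega\lambda Y .
\end{equation}

(B) Let $R_0$ be the value of $R$ obtained on replacing $\langle K_eK_h\rangle$ by $\langle K_e\rangle\langle K_h\rangle$. For any bounded stationary potentials, segregated alloys included, $R_0\le1$ at every temperature. In particular, independent electron and hole potentials can never raise $B$.

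(C) For the Gaussian alloy with any $E_e,E_h>0$ and at any temperature, $R$ increases strictly with $\rho$. One has $R<1$ for $\rho=0$, and $R>1$ for $\rho=\nu=1$. As $T\to0$, $R\to\infty$ for every $\rho>0$, whereas $R=O(T)$ for $\rho=0$.

(D) For the Gaussian alloy, let $J=3.6638\ldots$ be four times Catalan's constant. Put $\varepsilon_a=\xi^2/t_a$ and $\Lambda_a=\Lambda(\varepsilon_a)$, where
\[
\Lambda(\varepsilon)=\int_0^1\!\frac{(1-u)\,du}{u(1-u)+\varepsilon}
=\frac{2\,{\rm arcoth}\sqrt{1+4\varepsilon}}{\sqrt{1+4\varepsilon}} .
\]
If $J(\theta_a+\theta_\times)<1$ for both carriers, then
\begin{gather}
\theta_a\Lambda_a\le\ln f_a\le\theta_a\Lambda_a+\delta_a,\label{dos}\\
R\ge\exp(G-L-\delta_e-\delta_h),\label{lower}\\
R\le1+\sigma G-L+(\theta_e+\theta_h)^2+(1+\sigma)(e^\zeta-1).\label{upper}
\end{gather}
Here $\sigma=(1-J\theta_\times)^{-1}$ and
\begin{align*}
\delta_a&=\frac{J\theta_a^2\Lambda_a(1+\theta_a\Lambda_a/3)}{4(1-J\theta_a)},\\
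\zeta&=\sum_a\frac{J\theta_\times\theta_a\Lambda_a}{1-J(\theta_a+\theta_\times)} .
\end{align*}

By (C), $R-1$ changes sign at no more than one value $\rho_c(T)$. This threshold exists at every $T$ when $\nu=1$, and for any $\nu$ it tends to zero with $T$. The bounds (\ref{lower}) and (\ref{upper}) agree to first order in $\theta$. Hence, if $\rho_*<1$, then $\rho_c\to\rho_*$ for weak short-range disorder ($\varepsilon_a\to0$ and $\theta_a\Lambda_a\to0$).

All the proofs start from the Feynman--Kac formula, which also holds for Gaussian potentials \cite{BLM}. Let $b_e,b_h$ be independent planar Brownian bridges on $[0,1]$, and put ${\bf X}_a(s)=s{\bf r}+\sqrt{t_a}\,b_a(s)$. Draw ${\bf r}$ from the normalized density proportional to $p_{t_e}p_{t_h}$, which is $p_{\beta\hbar^2/M}$. The two paths then form one Brownian loop of duration $t$, and
\begin{equation}\label{FK}
f_{eh}=\mathbb E\,e^S,\qquad
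e^S=\Big\langle e^{-\beta\sum_a\int_0^1V_a({\bf X}_a(s))ds}\Big\rangle .
\end{equation}
The same formula with one carrier and ${\bf r}=0$ gives $f_a$. For the binary alloy we include the average over the lattice origin in $\mathbb E$.

Two points of path $a$, a time $u$ apart, have a separation of variance $t_au(1-u)$ per coordinate when ${\bf r}=0$. On the joint loop this variance is $t_au(1-u)+t_a\mu_au^2$. For ${\bf X}_e(s)-{\bf X}_h(s')$ it is $tv(1-v)$. Let $S_2$ be the part of $S$ quadratic in the offsets. The mean of $S_2$ on the joint loop, minus its means on the two separate loops, is therefore $G-L$.

To prove (A), write $S=\sum_{i,Z}\phi(U_{iZ})$ with $\phi(U)=\ln(1-x+xe^U)-xU$. Here $U_{iZ}=\beta\sum_a\Delta_aw_a(Z)\tau_{ai}$, and $\tau_{ai}$ is the fraction of time that path $a$ spends in column $i$. Since $0\le\phi''\le1/4$ and $|\phi'''|<1/10$,
\begin{equation}\label{phi}
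0\le\phi\le\frac{U^2}{8},\qquad
\Big|\phi-\frac{x(1-x)U^2}{2}\Big|\le\frac{U^3}{60}.
\end{equation}
Let $\tau_i=\sum_at_a\tau_{ai}/t$ and $\gamma=A/2\pi t$. Then $U_{iZ}\le\alpha_Z\tau_i$ with $\alpha_Z=t\max_am_a\Delta_aw_a(Z)/\hbar^2$. The definitions give $\gamma\alpha_Z\le\omega$ and $\gamma\lambda\sum_Z\alpha_Z^2\le Y$.

Now $\mathbb E\sum_i\tau_i^n$ is the probability that $n$ uniformly chosen points of the loop fall in one column. Their cyclic time gaps $u_1,\dots,u_n$ have density $(n-1)!$ on the simplex $\sum u_j=1$. Let $P$ be that probability at fixed gaps. If the increment across gap $j$ is left out, the remaining increments have a joint density at most $u_j^{-1}\prod_{k\ne j}p_{tu_k}$. A free increment lands in a given column with probability at most $\min(1,\gamma/u_k)$, so
\[
u_jP\le\prod_{k\ne j}\min(1,\gamma/u_k).
\]
We sum over $j$ and integrate, using $\int_0^1\min(1,\gamma/u)du\le\gamma\lambda$:
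\begin{equation}\label{mom}
\mathbb E\sum_i\tau_i^n\le n!\,(\gamma\lambda)^{n-1}.
\end{equation}

Jensen's inequality gives $(\sum\tau_i^2)^n\le\sum\tau_i^{n+1}$, whence $\mathbb ES^n\le(n+1)!\,(Y/8)^n$. For $Y\le1$ it follows that
\[
0\le\ln\mathbb Ee^S-\mathbb ES\le\sum_{n\ge2}(n+1)(Y/8)^n\le Y^2/16 .
\]
Equations (\ref{phi}) and (\ref{mom}) also give $\mathbb E|S-S_2|\le\omega\lambda Y/10$. Both estimates hold for the separate loops as well, since their parameters are smaller. Combining the three loops proves (\ref{binary}).

To prove (B), write $\langle K_a(0,{\bf r})\rangle=p_{t_a}({\bf r})k_a({\bf r})$, so that $k_a(0)=f_a$. Fix a sample and confine $H_a$ to a hard box. Let $H^{(j)}$ be this operator translated, together with its box, by $-j{\bf r}/n$. All the $H^{(j)}$ have the same spectrum, so H\"older's inequality for traces gives
\[
{\rm Tr}\prod_{j=0}^{n-1}e^{-\beta H^{(j)}/n}\le{\rm Tr}\,e^{-\beta H^{(0)}} .
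\]
The left side is an integral over closed paths, in which the potential is evaluated at the displaced point ${\bf y}+\sqrt{t_a}\,b_a(s)+{\bf r}\lfloor ns\rfloor/n$. We average over samples, divide by the area of the box, and let first the box and then $n$ tend to infinity. This gives $k_a({\bf r})\le k_a(0)$, an inequality found for Gaussian potentials in Ref.~\cite{BLM}. Hence $R_0=\mathbb E[k_e({\bf r})k_h({\bf r})]/f_ef_h\le1$.

For the Gaussian alloy $S=S_2=S_e+S_h+S_\times$, where
\begin{align*}
S_a&=\beta^2g_{aa}\iint_{s<s'}p_{\xi^2}\big({\bf X}_a(s)-{\bf X}_a(s')\big),\\
S_\times&=\beta^2g_{eh}\iint p_{\xi^2}\big({\bf X}_e(s)-{\bf X}_h(s')\big).
\end{align*}
Expanding $e^S$ produces a positive mixture of Gaussian path measures. This device is due to Mukherjee and Varadhan \cite{MV}. The comparison of such a mixture with a Poisson process was used for the polaron mass by Betz and Polzer \cite{BP}. Here we need it for two carriers, and we also need a bound in the opposite direction.

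Think of path $a$ as a uniform wire of resistance $t_a$, and of each factor $p_{\xi^2}$ as a resistor $\xi^2$ (a chord) joining two points. If a Cartesian coordinate of the path is read as a voltage, its weight is the exponential of minus half the dissipated power. The variance of a separation is then the effective resistance between the two points \cite{LP}. Let $\Omega_\Gamma(c)$ be this resistance between the ends of a chord $c$, in the presence of a set of chords $\Gamma$. Adding $c$ multiplies the total weight $W(\Gamma)$ by
\begin{equation}\label{rate}
I(c|\Gamma)=\frac{\beta^2g_{ab}}{2\pi[\Omega_\Gamma(c)+\xi^2]} ,
\end{equation}
where $a$ and $b$ are the wires carrying its ends. We shall repeatedly use Rayleigh's law \cite{LP}: adding a resistor, lowering a resistance or shorting two points never increases an effective resistance.

On the single ring (${\bf r}=0$) we have $f_a=\sum_n\frac1{n!}\int W(c_1,\dots,c_n)$ with $W(\emptyset)=1$. Thus $W/f_a$ is a probability law for a chord set $\Gamma_a$. Let $\mathsf E$ be the average over independent $\Gamma_e$ and $\Gamma_h$.

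Write the end-to-end resistance of the open wire carrying $\Gamma_a$ as $\beta\hbar^2/m_a^*$. By Rayleigh's law $m_a^*\ge m_a$. At end-to-end distance ${\bf r}$, the weight of $\Gamma_a$ is $W(\Gamma_a)\exp[-(m_a^*-m_a)r^2/2\beta\hbar^2]$. The Gaussian integral over ${\bf r}$ now gives the exact formulas
\begin{equation}\label{exact}
R_0=\mathsf E\,\frac{M}{M^*},\qquad R=\mathsf E\Big[\frac{M}{M^*}\,Q\Big].
\end{equation}
Here $M^*=m_e^*+m_h^*$, and $Q\ge1$ is the mean of $e^{S_\times}$ in the network formed by the two wires, joined at both ends and carrying $\Gamma_e$ and $\Gamma_h$. Disorder thus lowers $B$ by making the carriers effectively heavier, and raises it by drawing them to the same fluctuations.

We first bound $R_0$. Since $I(c|\Gamma)\ge I(c|\emptyset)$, summing over the chords that lie in any set $\mathcal A$ multiplies a weight by at least $\exp\int_{\mathcal A}I(c|\emptyset)dc$. Hence
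\begin{equation}\label{void}
{\rm Prob}(\text{no chord in }\mathcal A)\le e^{-\int_{\mathcal A}I(c|\emptyset)dc}.
\end{equation}
For chords of span $u$ on ring $a$, the measure $I(c|\emptyset)dc$ equals $\theta_a(1-u)du/[u(1-u)+\varepsilon_a]$. Its total mass is $\theta_a\Lambda_a$. One such chord alone gives $m_a^*/m_a=1+u^2/[u(1-u)+\varepsilon_a]$. Its presence therefore forces $M/M^*\le1-d_a(u)$, where
\[
d_a(u)=\frac{\mu_au^2}{u(1-u)+\varepsilon_a+\mu_au^2}\le u .
\]
Let $N(y)$ be the mass, on both rings together, of the chords with $d_a>y$. Then $N(y)\le(\theta_e+\theta_h)\ln(1/y)$, and $\int_0^1N\,dy=L$ by (\ref{L}). Using (\ref{void}) and $e^{-N}\le1-N+N^2/2$, we find at any disorder strength
\begin{equation}\label{R0}
R_0\le\int_0^1e^{-N(y)}dy\le1-L+(\theta_e+\theta_h)^2 .
\end{equation}

We can now prove (C). The factor $Q$ is a power series in $g_{eh}$ with positive coefficients, so $R$ increases strictly with $\rho$. For $\rho=0$, (\ref{exact}) gives $R=R_0<1$.

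Next, consider the hole chords with $\varepsilon_h\le1-u\le\mu_h(1-y)/4-\varepsilon_h$. They have $d_h>y$, and their density in $u$ is at least $\theta_h/2$. Hence $N(y)\ge\theta_h[\mu_h(1-y)/8-\varepsilon_h]$, and (\ref{R0}) gives $R_0\le8e^{\theta_h\varepsilon_h}/\mu_h\theta_h$. This is $O(T)$, because $\theta_h\varepsilon_h$ does not depend on $T$.

For $\rho>0$ we use $\ln f_a\le\beta^2g_{aa}/4\pi\xi^2$. At large $\beta$, the joint loop has diameter below a fixed $r_0$ with probability at least $e^{-{\rm const}\cdot\beta}$. On that event,
\[
S\ge\beta^2(g_{ee}+g_{hh}+2g_{eh})\,e^{-r_0^2/2\xi^2}/4\pi\xi^2 .
\]
Taking $r_0$ small shows that $\ln R$ grows like $\beta^2$.

Finally, if $\rho=\nu=1$, then $\kappa=m_am_bg_{ab}/\hbar^4$ is the same for all pairs $ab$. Brownian scaling gives $f_a=F(t_a)$ and $f_{eh}=F(t)$, where
\[
F(t')=\mathbb E\,e^{\kappa t'\Phi(\xi^2/t')},\quad
\Phi(\varepsilon)=\iint_{s<s'}\!p_\varepsilon\big(b(s)-b(s')\big).
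\]
By (\ref{rate}) and Rayleigh's law, every moment of $\Phi(\varepsilon)$ increases when $\varepsilon$ decreases. With Jensen's inequality,
\[
F(t_a)\le\mathbb E\,e^{\kappa t_a\Phi(\xi^2/t)}<F(t)^{t_a/t}.
\]
Multiplying these inequalities for $e$ and $h$ gives $R>1$, which completes (C).

Statement (D) requires an upper bound on the number of chords. It rests on the inequality
\begin{equation}\label{cat}
\int_0^1\!\!\int_0^1\frac{du\,dv}{\alpha u(1-u)+\alpha'v(1-v)}\le\frac{J}{\sqrt{\alpha\alpha'}} .
\end{equation}
To see this, multiply the integrand by $\sqrt{\alpha\alpha'}$. It becomes
\[
\frac{[u(1-u)v(1-v)]^{-1/2}}{2\cosh\frac12\ln\frac{\alpha u(1-u)}{\alpha'v(1-v)}} .
\]
Because $1/\cosh$ has a positive Fourier transform, the integral is a positive definite function of $\ln(\alpha/\alpha')$. It is therefore largest at $\alpha=\alpha'$. There, polar coordinates about the centre of the square give $4\int_0^{\pi/4}\ln(2\cos^2\varphi/\cos2\varphi)\,d\varphi=J$.

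Given any chord set, short all the chord ends together, and on the joint loop short the two junctions to them as well. This can only increase (\ref{rate}). The wires become closed arcs attached to one node, with lengths $\ell_j$ that sum to 1 on each wire. A point at fraction $u$ of an arc has resistance $t_a\ell_ju(1-u)$ to the node. We now integrate $I(c|\Gamma)$ over the position of a new chord.

If both ends lie on arc $j$, the contribution is at most $\theta_a\ell_j\Lambda(\varepsilon_a/\ell_j)\le\theta_a\ell_j\Lambda_a$. If they lie on distinct arcs $j,k$, then (\ref{cat}) bounds it by $J\theta_a\sqrt{\ell_j\ell_k}$ on one wire, and by $J\theta_\times\sqrt{\ell_j\ell_k}$ between the wires. Moreover, $(\sum_j\sqrt{\ell_j})^2$ is at most the number of arcs on the wire. A single ring with $n\ge1$ chords has $2n$ arcs, so
\begin{equation}\label{birth}
\int I(c|\Gamma)\,dc\le\theta_a\Lambda_a+\tfrac12J\theta_a(2n-1).
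\end{equation}
For $n=0$ the integral equals $y_a\equiv\theta_a\Lambda_a$.

Differentiating the series for $f_a$ at fixed $\varepsilon_a$ shows that the mean chord number is
\[
\bar n=\theta_a\,\partial\ln f_a/\partial\theta_a=\mathsf E\int I(c|\Gamma_a)\,dc\ge y_a .
\]
It is finite because $S_a$ is bounded. By (\ref{void}), ${\rm Prob}(n\ge1)\ge y_a-y_a^2/2$. Averaging (\ref{birth}) then gives
\begin{equation}\label{nbar}
\bar n\le\frac{y_a}{1-J\theta_a},\qquad
\bar n-y_a\le\frac{J\theta_ay_a(1+y_a/2)}{2(1-J\theta_a)} .
\end{equation}
Integrating over $\theta_a$ proves (\ref{dos}). Jensen's inequality gives $\ln f_{eh}\ge\mathbb ES=y_e+y_h+G-L$, and (\ref{lower}) follows.

It remains to bound $Q$. Let $n=n_e+n_h$ be the number of chords in $\Gamma_e$ and $\Gamma_h$. When $k$ electron--hole chords are also present, wire $a$ has $2n_a+k+1$ arcs. The integral of (\ref{rate}) over the next electron--hole chord is then at most $J\theta_\times(n+k+1)$. Therefore
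\[
Q\le\sum_{k\ge0}\binom{n+k}{k}(J\theta_\times)^k=\sigma^{n+1}.
\]
For $n=0$ the first integral equals $G$ exactly, and the same sum gives $Q-1\le\sigma G$. For $n\ge1$ we have $\sigma^{n+1}-1\le(1+\sigma)(\sigma^n-1)$. Since $M/M^*\le1$, (\ref{exact}) yields
\[
R\le R_0+\sigma G+(1+\sigma)(\mathsf E\,\sigma^n-1).
\]
The first inequality in (\ref{nbar}), integrated from $\theta_a$ to $\sigma\theta_a$, gives $\mathsf E\,\sigma^n=\prod_af_a(\sigma\theta_a)/f_a(\theta_a)\le e^\zeta$. With (\ref{R0}), this proves (\ref{upper}).

\begin{table}[b]
\caption{Bounds (\ref{lower}) and (\ref{upper}) on $R=B/B_{\rm VCA}$ for 3.2~nm wells with $x=0.17$. Gaussian alloy, $\xi=0.12$~nm. Energies are in meV and $T$ is in K.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $E_e$ & $E_h$ & $\rho$ & $T$ & $R$\\
\hline
GaInN, field & 0.56 & 0.60 & 0.016 & 300 & 0.964--0.976\\
GaInN, field & 0.56 & 0.60 & 0.016 & 100 & 0.83--0.95\\
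GaInN, flat & 1.00 & 0.96 & 0.99 & 300 & 1.02--1.29\\
GaInAs & 0.007 & 0.020 & 0.99 & 300 & 1.0004--1.0006
\end{tabular}
\end{ruledtabular}
\end{table}

We now apply the bounds to the nitride well of Ref.~\cite{Nguyen}. Its offsets are 1.8 and 0.9~eV. The electron and hole masses are 0.166 and $0.5045\,m_0$ in the plane, and 0.184 and $1.1\,m_0$ along $Z$. The field is 2.45~MV/cm in the well and $-0.1$~MV/cm outside. We take a cell volume $v_0=0.0228$~nm$^3$, and choose $\xi$ so that $2\pi\xi^2$ is about the area of a cell. For the arsenide we use the offsets 0.41 and 0.29~eV \cite{Nguyen}, $v_0=0.045$~nm$^3$, an electron mass $0.067\,m_0$, and hole masses $0.11\,m_0$ in the plane and $0.35\,m_0$ along $Z$.

In (\ref{g}), $A\sum w_aw_b\simeq v_0P_{ab}$ with $P_{ab}=\int_{\rm well}\Psi_a^2\Psi_b^2\,dZ$. Airy envelopes matched at the confining interface give $(P_{ee},P_{hh},P_{eh})\simeq(0.156,0.218,0.003)$~nm$^{-1}$ for the polar well. Square well envelopes give $(0.277,0.351,0.310)$~nm$^{-1}$ for the flat nitride well and $(0.047,0.161,0.087)$~nm$^{-1}$ for the arsenide. These lead to the rounded inputs of Table~\ref{tab}, and the intervals hold for those inputs. They can be checked by hand from (\ref{closed}) and
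\[
L_0-L\le4\sum_a\theta_a\varepsilon_a\Lambda_a,\qquad
G_0-G\le\frac{4\theta_\times\bar\varepsilon\Lambda(\bar\varepsilon)}{\sqrt{\mu_e\mu_h}},
\]
where $\bar\varepsilon=\xi^2/t$. The first estimate holds because the integrand of (\ref{L}) is at most $\theta_a$ for $\xi=0$, and loses a fraction at most $2\varepsilon_a/[u(1-u)+\varepsilon_a]$ for $\xi>0$. The second holds because $v$ in (\ref{G}) has a density at most $2v(1-v)/\mu_e\mu_h$.

Both nitride wells have $\rho_*\simeq0.5$, and the internal field takes $\rho$ from far above this value to far below it. Table~\ref{tab} shows that at room temperature the VCA error changes sign with the field, all orders in the disorder being included. The flat well has $R>1$, while $R_0<1$ by (\ref{exact}). Hence damping the VCA Bloch states gives an error of the wrong sign there, even with the exact one-particle self-energies, unless electron--hole vertex corrections are kept.

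For short-range disorder, a net gain at leading order does not occur in the bulk. With isotropic masses, (\ref{G}) and (\ref{L}) then hold with $q=(2\pi\Omega)^{-3/2}$ and $g_{ab}=x(1-x)v_0\Delta_a\Delta_b$. Since $[v(1-v)]^{-3/2}$ is the second derivative of $-4\sqrt{v(1-v)}$, integration by parts gives
\[
G-L=-\frac{4x(1-x)v_0}{(2\pi)^{3/2}\hbar^3}\sqrt{\frac{\beta}{M}}\,(m_e\Delta_e-m_h\Delta_h)^2 .
\]
This is never positive, in line with the reductions reported in Refs.~\cite{Pant,Apelian}. Our sign for the polar well agrees with Refs.~\cite{Maur,David}. A broad smoothing of the composition favors the gain, since $L/G\to0$ as $\xi\to\infty$ at fixed $\rho>0$. This may contribute to the increase found in Ref.~\cite{Jones}, but that calculation also lets the envelopes relax along $Z$, which our model does not.

The nitride intervals are proved for Gaussian statistics only. For the polar binary nitride at 300~K one has $Y\simeq7$, outside the range of (\ref{binary}). We have also not treated the pyramids of Ref.~\cite{Nguyen}. For the arsenide well no Gaussian assumption is needed. With $A=0.16$~nm$^2$ one has $\lambda\simeq8.9$, $Y\simeq0.16$ and $\omega\simeq8\times10^{-4}$ at 300~K, and (\ref{binary}) gives $|\ln R|<0.005$. The virtual crystal thus reproduces the radiative coefficient of the binary GaInAs well to half a percent.

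\end{document}
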